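\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\title{Two-loop electric dipole moments from the higgsino--triplino loop in the scalar triplet and singlet extension of the MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the extension of the minimal supersymmetric model by two triplets and a singlet (TNMSSM), the triplet couplings $\chi_d$, $\chi_t$ induce electric dipole moments (EDMs) that survive when the sfermions and triplet scalars are heavy. We derive the complete two-loop contribution in this limit, at order $\chi_d\chi_t$ and leading power in the electroweak scale, for arbitrary ratios of the higgsino, triplino and heavy Higgs masses. It depends on the single phase $\theta=\arg(\chi_d\chi_t\mu^*\mu_T^*)$. We prove that the diagrams for the electron EDM cannot cancel for $|\mu_T|\le\sqrt5\,|\mu|$, $m_A\cos\beta\ge m_W$, and obtain an analytic lower bound on $|d_e|$. For $\tan\beta=5$, $0.3\le|\mu_T|\le|\mu|\le1.2$~TeV and any $m_A\ge410$~GeV it requires $|\chi_d\chi_t\sin\theta|<0.017$. At individual mass points the limit reaches $1.4\times10^{-3}$. These limits are one to two orders of magnitude stronger than the one previously drawn from the neutron EDM. The neutron, $b$ and $c$ quark EDMs are also given.
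\end{abstract}

\maketitle

\section{Introduction}

The standard model (SM) does not contain enough CP violation to explain the baryon asymmetry. New phases generally induce electric dipole moments (EDMs), for which the SM background is very small. The present limits are~\cite{JILA,nEDM,Hg}
\begin{equation}
|d_e|<4.1\times10^{-30},\qquad |d_n|<1.8\times10^{-26},\qquad |d_{Hg}|<7.4\times10^{-30},
\label{limits}
\end{equation}
in units of $e\cdot$cm.

The TNMSSM~\cite{Agashe} adds a singlet and two triplets of hypercharge $\pm1$ to the minimal supersymmetric model (MSSM). The singlet generates the higgsino mass $\mu$ and the triplino mass $\mu_T$. The couplings $\chi_d$, $\chi_t$ of the triplets to the Higgs doublets raise the Higgs mass. Agashe \emph{et al.}~\cite{Agashe} identified a new physical phase in these couplings and left its EDM constraints open. They also found heavy triplet scalars with light triplinos to be the preferred spectrum.

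Li, Yang, Yang and Feng~\cite{Li} studied the phases $\theta_d$, $\theta_t$ of $\chi_d$, $\chi_t$, treating the electron EDM at one loop. For $|\chi_{d,t}|\le1$ they found $d_e$ up to about $10^{-31}\,e\cdot$cm, well below Eq.~(\ref{limits}). Their constraint came from the neutron. It is relaxed for $|\chi_t|\lesssim0.2$ and is absent at $\theta_t=0$. Barr--Zee diagrams~\cite{BZ} were included in a later study of baryogenesis and $d_e$ in this model, in the approximation of degenerate chargino and neutralino masses~\cite{EWB}. Diagrams with the doubly charged fermion have been considered for the muon magnetic moment~\cite{gm2}.

The closest calculations in other models are those of the gaugino--higgsino loop, with one light Higgs doublet~\cite{CCK,GR} or two~\cite{LPR}, and of a single multiplet with dimension-five Higgs couplings~\cite{NS,KKN}. The one-loop matching of vector-like fermions onto CP-odd Higgs--gauge operators is also known~\cite{match}.

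In this work we compute the higgsino--triplino loop for unequal masses, including the doubly charged fermion and both Higgs doublets. The photon and $W$ contributions to $d_e$ have opposite signs, so a limit on the phase requires control of their sum. We bound this sum analytically, uniformly in the heavy Higgs mass. The electron then gives a much stronger constraint than that of Ref.~\cite{Li}, and it constrains $\theta_d$ as strongly as $\theta_t$.

Section II sets up the model and the approximations. Section III derives the EDMs and the lower bound. Section IV gives the numerical limits, and Section V is a summary. The appendices contain the loop integrals and the comparison with known results.

\section{The TNMSSM}

The Higgs part of the superpotential is
\begin{equation}
W=\lambda SH_u\!\cdot\! H_d+\lambda_TS\,{\rm Tr}(\bar TT)+\frac{\kappa}{3}S^3+\chi_dH_d\!\cdot\! TH_d+\chi_tH_u\!\cdot\!\bar TH_u ,
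\end{equation}
where\footnote{Refs.~\cite{Agashe,Li} write the last two products with the opposite sign. This leaves $\chi_d\chi_t$ unchanged.}
\begin{eqnarray}
&&H_u\!\cdot\! H_d=H_u^+H_d^--H_u^0H_d^0,\qquad
{\rm Tr}(\bar TT)=\bar T^-T^+-\bar T^0T^0-\bar T^{--}T^{++},\nonumber\\
&&H_d\!\cdot\! TH_d=T^0(H_d^0)^2-\sqrt2\,T^+H_d^0H_d^-+T^{++}(H_d^-)^2,\nonumber\\
&&H_u\!\cdot\!\bar TH_u=\bar T^0(H_u^0)^2-\sqrt2\,\bar T^-H_u^+H_u^0+\bar T^{--}(H_u^+)^2 .
\end{eqnarray}
We set $\mu=\lambda\langle S\rangle$ and $\mu_T=\lambda_T\langle S\rangle$. The doublets are $\phi_u=H_u$ and $\phi_d=(-H_d^{-*},H_d^{0*})^T$, with $\langle\phi^0_{u,d}\rangle=v_{u,d}/\sqrt2>0$, $v_u=v\sin\beta$ and $v_d=v\cos\beta$.

The higgsinos form a Dirac doublet $\Psi_1$ with charges $(1,0)$. The triplinos form a Dirac triplet $\Psi_2$ with charges $(2,1,0)$. In terms of the fermionic components of the superfields,
\begin{eqnarray}
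&&P_L\Psi_1=(H_u^+,H_u^0)^T,\qquad \bar\Psi_1P_L=(H_d^-,-H_d^0),\nonumber\\
&&P_L\Psi_2=-(T^{++},T^+,T^0)^T,\qquad \bar\Psi_2P_L=(\bar T^{--},-\bar T^-,\bar T^0).
\end{eqnarray}
Their gauge couplings are vector-like, and the superpotential gives
\begin{eqnarray}
-{\cal L}&=&\mu\bar\Psi_1P_L\Psi_1+\mu_T\bar\Psi_2P_L\Psi_2
+2\chi_t\bar\Psi_2C(\phi_u)P_L\Psi_1+2\chi_d\bar\Psi_1C(\phi_d)^\dagger P_L\Psi_2+{\rm H.c.},\nonumber\\
C(\phi)&=&\begin{pmatrix}\phi^+&0\\ \phi^0/\sqrt2&\phi^+/\sqrt2\\0&\phi^0\end{pmatrix}.
\label{Lag}
\end{eqnarray}

We work under the following assumptions.
\begin{itemize}
\item[(i)] The sfermions and triplet scalars are decoupled, so the triplet vacuum expectation values (VEVs) vanish.
\item[(ii)] The remaining scalar potential and the gaugino sector conserve CP. CKM mixing is neglected.
\item[(iii)] The masses $m_1=|\mu|$ and $m_2=|\mu_T|$, and those of the gauginos, singlet states and heavy Higgs doublet, are large compared with the weak boson masses. We keep the leading power in this expansion, with no restriction on ratios of the large masses.
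\end{itemize}
By (iii), $h$ is SM-like and $m_H=m_{H^\pm}=m_A$. Gauginos and singlet states enter the terms of order $\chi_d\chi_t$ only with additional powers of $v$.

Under (i), the phases of $\chi_d$ and $\chi_t$ can be moved into $\mu_T$ by rephasing the two Weyl triplets. Only the invariant
\begin{equation}
J={\rm Im}(\chi_d\chi_t\mu^*\mu_T^*)=m_1m_2|\chi_d\chi_t|\sin\theta
\end{equation}
can therefore appear. For real $\mu$ and $\mu_T$, $\theta=\theta_d+\theta_t$ modulo $\pi$. When $\kappa\lambda^*\langle S\rangle^2$ is real, $\theta$ agrees modulo $\pi$ with the phase $\arg(\chi_d\chi_t\kappa\lambda_T^*\lambda^{*2})$ of Ref.~\cite{Agashe}.

\section{EDMs in the TNMSSM}

We define the EDM of a fermion $f$ by
\begin{equation}
{\cal L}_{EDM}=-\frac i2d_f\,\bar f\sigma^{\mu\nu}\gamma_5fF_{\mu\nu},
\end{equation}
with $D_\mu=\partial_\mu+ieQA_\mu+\dots$. For antisymmetric tensors we write $X\cdot Y=X^{\mu\nu}Y_{\mu\nu}$. The two duality components of $X$ are defined by $\sigma\cdot XP_{L,R}=\sigma\cdot X^{L,R}$. It follows that ${\rm tr}[P_L\,\sigma\cdot X\,\sigma\cdot Y]=8X^L\cdot Y$. We abbreviate
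\begin{equation}
\xi=x(1-x),\qquad t=-k^2,\qquad D_X=\frac1{t+m_X^2},
\end{equation}
where $x$ is a Feynman parameter and $k$ is the outer loop momentum.

\subsection{The effective vertex}

At order $\chi_d\chi_t$, the effective action obtained from Eq.~(\ref{Lag}) is
\begin{equation}
\Gamma=iw\,{\rm Tr}\big[P_LG_2C(\phi_u)G_1C(\phi_d)^\dagger\big]
+iw^*\,{\rm Tr}\big[P_RG_2C(\phi_d)G_1C(\phi_u)^\dagger\big].
\label{Gamma}
\end{equation}
Here $w=4\chi_d\chi_t\mu^*\mu_T^*$ and $G_i=(-D^2-\frac12\sigma\cdot{\cal F}_i-m_i^2)^{-1}$. The matrix ${\cal F}_i$ is the field strength acting on $\Psi_i$, with the gauge couplings included.

We treat the external photon as a constant background $F_{\mu\nu}$ and work to first order in it. For every quantum vector field we impose $D^\mu V_\mu=0$, with $D_\mu$ containing the background. This covariant Landau gauge was also used in Ref.~\cite{LPR}. The Goldstone bosons are massless and do not mix with the vectors at tree level. Tadpoles are removed by the vacuum conditions.

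A two-loop EDM is then a one-loop self-energy of $f$ whose boson line contains one insertion of $\Gamma$. There are three types of insertion.

A scalar--scalar insertion needs two Yukawa couplings on the open line and is negligible for light fermions.

In a vector--vector insertion both doublets are replaced by their VEVs, so $J$ multiplies only the trace with $\gamma_5$. For neutral vectors this trace vanishes by Furry's theorem. For $W^+W^-$ it gives no EDM in this gauge when the isospin partner of $f$ is light, as shown in Appendix~\ref{appW}.

Only the scalar--vector insertion remains. Consider two lines $A$, $B$ with masses $M_{A,B}$ and charges $Q_{A,B}$. Let a vector $V$ turn $B$ into $A$, and let a scalar $\varphi$ turn $A$ into $B$. With $V_{\mu\nu}=D_\mu V_\nu-D_\nu V_\mu$, the required trace is
\begin{equation}
{\cal T}={\rm Tr}\Big[P_LG_A\Big(i\{D_\mu,V^\mu\}+\frac12\sigma\cdot V\Big)G_B\,\varphi\Big].
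\end{equation}
Put $M^2=xM_A^2+(1-x)M_B^2+\xi t$ and $q(x)=xQ_A+(1-x)Q_B$.

The term $\sigma\cdot V$ needs one factor $\frac12eQ\,\sigma\cdot F$ from either propagator. The resulting scalar triangle integrals give
\begin{equation}
{\cal T}_\sigma=-\frac{2ie}{16\pi^2}\int_0^1\!dx\,\frac{q(x)}{M^2}\,\varphi\,F^L\cdot V .
\label{Tsigma}
\end{equation}

In the term $\{D,V\}$ the spin part of the propagators does not contribute, and ${\rm tr}P_L=2$. Let $z$ be the separation of the two vertices. In the Fock--Schwinger gauge centered on the scalar vertex, the background is $a_\mu=\frac12z^\nu F_{\nu\mu}$. The scalar propagators equal the free ones, $\Delta_{A,B}(z)$, up to $O(F^2)$. The field $V^\mu$ therefore multiplies $2i\varphi j_\mu$, with
\begin{equation}
j_\mu=\Delta_A\partial_\mu\Delta_B-\Delta_B\partial_\mu\Delta_A+ie(Q_A+Q_B)a_\mu\Delta_A\Delta_B .
\end{equation}
Write $\Delta_A\Delta_B=\int dx\,{\cal B}_x(z)$, where ${\cal B}_x$ has Fourier transform $-i\ln M^2/(16\pi^2)$ up to a constant. After the loop momentum is shifted, the lines $A$ and $B$ carry $(1-x)k$ and $xk$. The first two terms of $j_\mu$ thus equal $\partial_\mu U$, with $U=\int dx\,(2x-1){\cal B}_x$. Hence
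\begin{equation}
j_\mu=\big[\partial_\mu+ie(Q_B-Q_A)a_\mu\big]U+2ie\,a_\mu\int_0^1\!dx\,q(x){\cal B}_x .
\end{equation}
The covariant gradient drops out because $D^\mu V_\mu=0$. The Fourier transform of $z^\nu{\cal B}_x$ is $2\xi k^\nu/(16\pi^2M^2)$. One integration by parts then gives Eq.~(\ref{Tsigma}) with $F^L$ replaced by $-\xi F$. The sum is
\begin{equation}
{\cal T}=-\frac{2ie}{16\pi^2}\int_0^1\!dx\,\frac{q(x)}{M^2}\,\varphi\,(F^L-\xi F)\cdot V .
\label{T}
\end{equation}

In Eq.~(\ref{Gamma}), one of the two lines also carries a neutral VEV. This line has the propagator $G_1G_2=(G_2-G_1)/(m_2^2-m_1^2)$, and we assign the parameter $x$ to it. If $V$ couples to $\Psi_i$, the divided difference replaces $1/M^2$ by $-R_i$, where
\begin{equation}
R_i=\frac{x}{(m_i^2+\xi t)\,[(1-x)m_i^2+xm_j^2+\xi t]},\qquad j\ne i .
\label{R}
\end{equation}
The first term of Eq.~(\ref{Gamma}) therefore gives the vertex
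\begin{equation}
{\cal L}_w=-\frac{2ew}{16\pi^2}\int_0^1\!dx\sum_{i=1}^2N_i^VR_i\;[\phi_u\phi_d^*]\,(F^L-\xi F)\cdot V .
\label{vertex}
\end{equation}
The symbol $[\phi_u\phi_d^*]$ means that one factor is a VEV and the other is a fluctuation. The second term of Eq.~(\ref{Gamma}) follows from $w\to w^*$, $u\leftrightarrow d$ and $F^L\to F^R$.

The factor $N_i^V$ is the sum over components of $q(x)$ times the gauge coupling and the entries of $C$. For neutral $V$ only the states of charge one contribute. With $g_Z=e/(s_Wc_W)$,
\begin{equation}
N_1^\gamma=N_2^\gamma=\frac e2,\qquad N_1^Z=\frac{g_Z}2\Big(\frac12-s_W^2\Big),\qquad N_2^Z=-\frac{g_Z}2s_W^2 .
\end{equation}
For a $W$ attached to $\Psi_1$ there is one loop, with group factor $1/2$ and $q(x)=x$. For a $W$ attached to $\Psi_2$ there are two loops, each with group factor $1$. The one containing the doubly charged fermion has $q(x)=2-x$, and the other has $q(x)=1-x$. Thus
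\begin{equation}
N_1^W=\frac g{\sqrt2}\,\frac x2,\qquad N_2^W=\frac g{\sqrt2}\,(3-2x).
\label{NW}
\end{equation}

\subsection{The EDMs of light fermions and of the $b$, $c$ quarks}

Consider a vertex $\varphi\,X\cdot V$, a Yukawa coupling $-y\bar f_R\varphi^*\psi_L$, and couplings $g_{L,R}$ of $V$ to the open line. The diagram in which $V$ is attached first is
\begin{equation}
i{\cal L}=\int\!\frac{d^4k}{(2\pi)^4}\,\bar f(-iy)P_L\frac{-i\sla k}{k^2}(-ig_L\gamma_\nu)f\;
\frac{2X^{\mu\nu}k_\mu}{(k^2-m_V^2)(k^2-m_\varphi^2)} .
\end{equation}
The mirror diagram gives the same result with $g_R$. After angular averaging and Wick rotation,
\begin{equation}
{\cal L}=\frac{y(g_L+g_R)}{32\pi^2}\int_0^\infty\! t\,dt\,D_VD_\varphi\;\bar f\sigma\cdot XP_Lf+{\rm H.c.}
\label{line}
\end{equation}
For a down-type fermion, $g_L+g_R$ equals $2eQ_f$, $g_Z(T_{3f}-2s_W^2Q_f)$ and $g/\sqrt2$ for $V=\gamma,Z,W$. The EDM is twice the imaginary part of the coefficient of $\bar f\sigma\cdot FP_Lf$.

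The projector in Eq.~(\ref{line}) selects $X^L$. The two terms of Eq.~(\ref{Gamma}) therefore enter with the weights $w(1-\xi)$ and $-w^*\xi$. A down-type fermion couples to $\phi_d^*$ with $y=\sqrt2m_f/v_d$. In the charged sector $\phi_u^+=s_\beta G^++c_\beta H^+$ and $\phi_d^+=c_\beta G^+-s_\beta H^+$. Apart from the factor ${\rm Im}\,w$, the scalar line gives
\begin{equation}
m_f\Big[(1-\xi)s_\beta c_\beta\Big(\frac1t-D_A\Big)+\xi\tan\beta\Big(\frac{c_\beta^2}t+s_\beta^2D_A\Big)\Big]
=m_f\Big[s_\beta c_\beta\Big(\frac1t-D_A\Big)+\xi\tan\beta\,D_A\Big].
\end{equation}
In the neutral sector, $[\phi_u^0\phi_d^{0*}]=\frac v2(h\sin2\beta+H\cos2\beta+iA)$. The Yukawa vertex contains $(c_\beta h-s_\beta H-ic_\beta G^0+is_\beta A)/\sqrt2$. The same weights give
\begin{equation}
m_f\Big[s_\beta c_\beta D_h-\frac12\tan\beta\cos2\beta\,D_H-\Big(\frac12-\xi\Big)\tan\beta\,D_A\Big].
\end{equation}
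For an up-type fermion, $v_u$ and $v_d$ are interchanged and the charged Yukawa coupling changes sign.

Let $\eta_f=\tan\beta$ for down-type fermions and $\eta_f=\cot\beta$ for up-type fermions. For $m_H=m_A$ the two kernels are
\begin{equation}
K^0=s_\beta c_\beta(D_h-D_A)+\xi\eta_fD_A,\qquad
K^\pm=D_WD_A\,(s_\beta c_\beta m_A^2+\xi\eta_ft),
\label{K}
\end{equation}
where $K^\pm$ includes the factor $tD_W$. Combining Eqs.~(\ref{vertex})--(\ref{K}), we obtain
\begin{eqnarray}
d_f&=&-\frac{e\alpha m_f}{8\pi^3}\,J\,I_f,\nonumber\\
I_f&=&\int_0^1\!dx\int_0^\infty\!dt\,\Big\{K^0\Big[Q_f(R_1+R_2)+z_f\,tD_Z\Big(\frac12R_1-s_W^2(R_1+R_2)\Big)\Big]\nonumber\\
&&\qquad\qquad\qquad-\frac{T_{3f}}{s_W^2}K^\pm\Big[\frac x2R_1+(3-2x)R_2\Big]\Big\},
\label{master}
\end{eqnarray}
with $z_f=(T_{3f}-2s_W^2Q_f)/(2s_W^2c_W^2)$. This holds for the charged leptons and for $u,d,s,c$. It contains the $\gamma$ and $Z$ diagrams with $h,H,A$, and the $W$ diagrams with $G^\pm,H^\pm$.

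For $m_A\to\infty$ the integrals can be done in closed form (Appendix~\ref{appI}). Define $\rho=m_2^2/m_1^2$ and $L_{iX}=\ln(m_i^2/m_X^2)$ for $X=h,W$. For the $Z$ term define
\begin{equation}
L_{iZ}=L_{ih}-\frac{m_Z^2}{m_h^2-m_Z^2}\ln\frac{m_h^2}{m_Z^2}.
\end{equation}
Then
\begin{eqnarray}
d_f&=&-\frac{e\alpha m_f}{8\pi^3}\,\frac{s_\beta c_\beta|\chi_d\chi_t|\sin\theta}{m_1m_2}\,{\cal E}_f,\nonumber\\
{\cal E}_f&=&Q_f\big[g_0(\rho,L_{1h})+g_0(\rho^{-1},L_{2h})\big]
+z_f\Big[\Big(\frac12-s_W^2\Big)g_0(\rho,L_{1Z})-s_W^2g_0(\rho^{-1},L_{2Z})\Big]\nonumber\\
&&-\frac{T_{3f}}{s_W^2}\Big[\frac12g_1(\rho,L_{1W})+3g_0(\rho^{-1},L_{2W})-2g_1(\rho^{-1},L_{2W})\Big],
\label{closed}
\end{eqnarray}
where, with $\epsilon=\rho-1$,
\begin{eqnarray}
g_0(\rho,L)&=&\frac\rho{\epsilon^2}\Big[(\epsilon-\ln\rho)L+2\epsilon+2{\rm Li}_2(-\epsilon)\Big],\nonumber\\
g_1(\rho,L)&=&\frac\rho{\epsilon^3}\Big[\Big(\frac{\epsilon^2}2-\epsilon+\ln\rho\Big)L+\epsilon^2-\epsilon-\rho\ln\rho-2{\rm Li}_2(-\epsilon)\Big].
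\label{g}
\end{eqnarray}
At $\rho=1$ these reduce to $g_0=(L+1)/2$ and $g_1=L/3+7/18$.

For the $b$ quark the top mass must be kept. Appendix~\ref{appW} shows that, for $m_A\to\infty$ and $m_t\ll m_{1,2}$, Eq.~(\ref{closed}) holds with $L_{iW}\to L_{iW}-\delta_t$, where
\begin{equation}
\delta_t=\frac{r\ln r}{r-1}-\frac{r\,[(r+1)\ln r-2(r-1)]}{(r-1)^3}\simeq1.82,\qquad r=\frac{m_t^2}{m_W^2}.
\label{deltat}
\end{equation}

\subsection{The EDMs of the neutron and mercury}

The fermion loop is colorless, so it generates neither chromoelectric moments nor the Weinberg operator at this order. The neutron sum rule~\cite{PR} reduces to
\begin{equation}
d_n=(1\pm0.5)\,1.4\,(d_d-0.25\,d_u).
\label{dn}
\end{equation}
The chromoelectric contribution to $d_{Hg}$, which is the one retained in Ref.~\cite{Li}, vanishes.

\subsection{The EDM of the electron}

For the electron, the neutral term of Eq.~(\ref{master}) is negative and the charged term is positive. We now show that the charged term is larger whenever
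\begin{equation}
m_2\le\sqrt5\,m_1,\qquad m_A\ge m_h,\qquad m_A\cos\beta\ge m_W .
\label{domain}
\end{equation}
We use $s_W^2=0.231$, $m_W=80.4$~GeV and $m_h=125$~GeV. Then $z_e=-0.107$ and $0.4<m_W^2/m_h^2<0.42$.

First we compare the two kernels. Since $m_A\ge m_h$, we have $K^0\ge0$. Put $u=m_A^2c_\beta^2/\xi$, so that $u\ge4m_W^2$. In units where $m_h=1$, Eq.~(\ref{K}) gives
\begin{equation}
\frac{K^0}{K^\pm}\le\frac{t+m_W^2}{t+1}\Big(1+\frac1{t+u}\Big)
\le\frac{(t+0.42)(t+2.6)}{(t+1)(t+1.6)}<1.05 .
\end{equation}
The last inequality is equivalent to $0.05t^2-0.29t+0.588>0$, which holds because the discriminant is negative.

Since $0\le tD_Z\le1$, the bracket multiplying $K^0$ in Eq.~(\ref{master}) is at least $-1.029(R_1+R_2)$. Moreover, $1.029\times1.05<1/(4s_W^2)=1.082$. Therefore
\begin{equation}
I_e\ge\frac1{4s_W^2}\int_0^1\!dx\int_0^\infty\!dt\,K^\pm\big[(5-4x)R_2-(1-x)R_1\big].
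\end{equation}
Now replace $x$ by $1-x$ in the $R_1$ term. This leaves $K^\pm$ unchanged and gives the two terms a common denominator:
\begin{equation}
I_e\ge\frac1{4s_W^2}\int_0^1\!dx\int_0^\infty\!dt\,
\frac{xK^\pm}{xm_1^2+(1-x)m_2^2+\xi t}
\Big[\frac{5-4x}{m_2^2+\xi t}-\frac{1-x}{m_1^2+\xi t}\Big].
\label{positive}
\end{equation}
For $m_2^2\le5m_1^2$ the bracket is positive, because $5-4x>5(1-x)$ for $x>0$. Hence $I_e>0$ throughout the region (\ref{domain}). No choice of masses in this region cancels the electron EDM.

To make the bound explicit, take in addition $m_W\le m_2\le m_1$ and $\tan\beta\ge2.1$. The bracket in Eq.~(\ref{positive}) is then at least $(4-3x)/(m_2^2+\xi t)$. Since $\xi\le1/4$, the product of the two denominators is at most $m_1^2m_2^2(1+t/4m_2^2)^2$. For every $m_A$, Eq.~(\ref{K}) also gives
\begin{equation}
K^\pm\ge s_\beta c_\beta D_W\min(1,\xi/c_\beta^2).
\end{equation}
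The two integrals now separate. With $\omega=m_W^2/(4m_2^2)$,
\begin{equation}
\int_0^\infty\!\frac{D_W\,dt}{(1+t/4m_2^2)^2}=\frac{-\ln\omega-1+\omega}{(1-\omega)^2}\ge-\ln\omega-1 .
\end{equation}

In the $x$ integral, symmetrization replaces $x(4-3x)$ by $\frac12+3\xi$, whose integral is $1$. Let $x_0$ be the smaller root of $x_0(1-x_0)=c_\beta^2$. The condition $\tan\beta\ge2.1$ implies $x_0\le1/4$. By concavity, $\xi/c_\beta^2\ge x/x_0$ on $[0,x_0]$. Thus
\begin{eqnarray}
\int_0^1\!dx\,x(4-3x)\min(1,\xi/c_\beta^2)&\ge&1-2\int_0^{x_0}\!dx\Big(\frac12+3x\Big)\Big(1-\frac x{x_0}\Big)\nonumber\\
&=&1-\frac{x_0}2-x_0^2\;\ge\;1-x_0(1-x_0)=s_\beta^2 .
\end{eqnarray}
The two-loop EDM (\ref{master}) therefore satisfies
\begin{equation}
|d_e|\ge\frac{e\alpha m_e}{32\pi^3s_W^2}\,\sin^3\!\beta\cos\beta\,
\frac{|\chi_d\chi_t\sin\theta|}{|\mu\mu_T|}\Big[\ln\frac{4|\mu_T|^2}{m_W^2}-1\Big]
\label{bound}
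\end{equation}
for $m_W\le|\mu_T|\le|\mu|$, $\tan\beta\ge2.1$ and every $m_A\ge m_W/\cos\beta$.

Some restriction on $m_2/m_1$ is necessary. For $m_2\gg m_1$, Eq.~(\ref{closed}) tends to ${\cal E}_e\simeq-0.49L_{1h}-0.48$, which is negative. The electron EDM thus has a zero at some $m_2>\sqrt5\,m_1$.

\section{Numerical analyses}

All numbers in this section follow by substitution in the formulas above. We take $\alpha=1/128.9$, $m_Z=91.19$~GeV and $m_t=172.5$~GeV. As in Ref.~\cite{Li}, we use $\tan\beta=5$ and $|\mu|\le1.2$~TeV. For the value $\lambda_T=-0.22$ chosen there, $m_2\le m_1$ corresponds to $|\lambda|\ge0.22$.

With these inputs, Eq.~(\ref{bound}) reads
\begin{equation}
|d_e|\ge6.3\times10^{-29}\,e\cdot{\rm cm}\times|\chi_d\chi_t\sin\theta|\,
\frac{{\rm TeV}^2}{m_1m_2}\Big[\ln\frac{4m_2^2}{m_W^2}-1\Big].
\end{equation}
The right side decreases with $m_1$, and also with $m_2$ for $m_2>0.19$~TeV. Evaluating it at $m_1=m_2=1.2$~TeV and using Eq.~(\ref{limits}), we find
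\begin{equation}
|\chi_d\chi_t\sin\theta|<0.017
\quad\mbox{for}\quad 0.3\ {\rm TeV}\le|\mu_T|\le|\mu|\le1.2\ {\rm TeV},\quad m_A\ge410\ {\rm GeV}.
\label{uniform}
\end{equation}
Table~\ref{tab} gives the sharper limits that follow from Eq.~(\ref{closed}) at individual points.

\begin{table}[h]
\caption{Loop functions, electron EDM and the resulting limit for $\tan\beta=5$ and $m_A\to\infty$. Here ${\cal E}_c={\cal E}_u$, masses are in TeV, and $d_e$ is in $e\cdot$cm.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$|\mu|$&$|\mu_T|$&${\cal E}_e$&${\cal E}_d$&${\cal E}_u$&${\cal E}_b$&$|d_e|/|\chi_d\chi_t\sin\theta|$&limit on $|\chi_d\chi_t\sin\theta|$\\ \hline
0.6&0.3&8.6&10.9&$-9.7$&5.4&$2.9\times10^{-27}$&$1.4\times10^{-3}$\\
0.6&0.6&6.5&9.2&$-7.9$&5.3&$1.1\times10^{-27}$&$3.7\times10^{-3}$\\
1.0&0.5&10.7&13.7&$-12.2$&8.2&$1.3\times10^{-27}$&$3.2\times10^{-3}$\\
1.0&1.0&7.7&11.1&$-9.4$&7.2&$4.7\times10^{-28}$&$8.7\times10^{-3}$\\
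1.2&1.2&8.2&11.8&$-10.0$&7.8&$3.4\times10^{-28}$&$1.2\times10^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

For couplings and phases of order one, the two-loop $d_e$ exceeds the largest one-loop value of Ref.~\cite{Li} by three to four orders of magnitude. The neutron constraint found there leaves $|\chi_d\chi_t\sin\theta|\simeq0.2$ allowed. Eq.~(\ref{uniform}) lowers this by a factor of about $12$, and the entries of Table~\ref{tab} lower it by factors of about $17$ to $140$. The line $\theta_t=0$, which was unconstrained, obeys the same limits.

The zero of $d_e$ lies well outside this region. For $m_1=1$~TeV and $m_A\to\infty$, Eq.~(\ref{closed}) gives ${\cal E}_e=3.8$, $0.6$ and $-0.1$ at $m_2=2$, $4$ and $5$~TeV.

The quark EDMs follow from $d_q/d_e=m_q{\cal E}_q/(m_e{\cal E}_e)$. We take $m_u=2.2$~MeV, $m_d=4.7$~MeV, $m_c=1.27$~GeV and $m_b=4.18$~GeV. We omit QCD running, which reduces these moments~\cite{GR}, and use the upper end of Eq.~(\ref{dn}). At the points of Table~\ref{tab}, the electron limit then restricts the contributions of $\theta$ to
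\begin{equation}
|d_n|\lesssim1.3\times10^{-28},\qquad |d_c|\lesssim1.3\times10^{-26},\qquad |d_b|\lesssim3.3\times10^{-26}
\end{equation}
in $e\cdot$cm. For this source, the neutron is more than a hundred times less sensitive than the electron. The larger values of $d_b$ and $d_c$ quoted in Ref.~\cite{Li} involve the phases of $\mu$ and of the gluino mass, which we do not consider.

Equations~(\ref{master}) and (\ref{bound}) hold at two loops under assumptions (i)--(iii), whereas Ref.~\cite{Li} keeps finite scalar masses. The following comments on the omitted terms are estimates and are not part of the proof.

Electroweak mixing gives corrections of relative order $m_W^2/m^2$ and $|\chi|^2v^2/m^2$, where $m$ is the lightest heavy mass. They are largest in the first row of Table~\ref{tab}. QED running below the weak scale changes $d_e$ by about $10\%$.

Triplet VEVs enter the $\chi$-dependent part of the chargino determinant through
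\begin{equation}
M_2\chi_d\chi_t+\frac{g^2}{\sqrt2}(\chi_dv_{\bar T}+\chi_tv_T).
\end{equation}
For the reference values $M_2=0.6$~TeV, $|\chi_{d,t}|=0.1$ and $v_T^2+v_{\bar T}^2=1~{\rm GeV}^2$ of Ref.~\cite{Li}, the second term is below $1\%$ of the first.

Diagrams with sleptons or triplet scalars decouple with the masses of these particles and are not computed here. The one-loop $d_e$ reported in Ref.~\cite{Li} is about forty times below the experimental limit, so it could not offset the present effect. As with any EDM limit, an independent phase can be tuned to cancel against $\theta$.

\section{Summary}

We have derived the two-loop EDMs induced by $\chi_d\chi_t$ in the TNMSSM with heavy sfermions and triplet scalars. Eq.~(\ref{master}) gives the result for arbitrary ratios of $|\mu|$, $|\mu_T|$ and $m_A$, and Eq.~(\ref{closed}) gives its closed form for large $m_A$. In the region (\ref{domain}), the charged-current diagrams, which include the doubly charged fermion, outweigh the neutral ones in $d_e$. This leads to the lower bound (\ref{bound}).

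The electron EDM limits $|\chi_d\chi_t\sin\theta|$ to less than $0.017$ over the range (\ref{uniform}), and to a few times $10^{-3}$ for masses near $0.5$~TeV. The triplet phase is therefore constrained mainly by the electron, and one to two orders of magnitude more strongly than was found in Ref.~\cite{Li}.

\appendix

\section{Loop integrals}
\label{appI}

With $M_i^2=(1-x)m_i^2+xm_j^2$, we have
\begin{equation}
R_i=\frac1{m_j^2-m_i^2}\Big[\frac1{m_i^2+\xi t}-\frac1{M_i^2+\xi t}\Big],\qquad
\int_0^\infty\!\frac{D_X\,dt}{M^2+\xi t}=\frac{\ln[M^2/(\xi m_X^2)]}{M^2-\xi m_X^2}.
\end{equation}
After partial fractions, these identities reduce Eq.~(\ref{master}) to one-dimensional integrals for any $m_A$.

For $m_A\to\infty$, $K^0\to s_\beta c_\beta D_h$ and $K^\pm\to s_\beta c_\beta D_W$. The $Z$ term is reduced by
\begin{equation}
tD_ZD_h=\frac{m_h^2D_h-m_Z^2D_Z}{m_h^2-m_Z^2},
\end{equation}
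which produces $L_{iZ}$. At leading power, $\xi m_X^2$ can be dropped from the denominator. With $U=1+\epsilon x$, the remaining integrals are
\begin{equation}
\int_0^1\!dx\,\frac{L+\ln(U/\xi)}U=\frac{L\ln\rho-2{\rm Li}_2(-\epsilon)}\epsilon,\qquad
\int_0^1\!dx\,\ln\frac U\xi=1+\frac{\rho\ln\rho}\epsilon .
\end{equation}
Using also $x/U=(1-1/U)/\epsilon$ and $\int_0^1dx\,x\ln\xi=-1$, we obtain
\begin{equation}
m_1^2m_2^2\int_0^1\!dx\,x^n\!\int_0^\infty\!dt\,D_XR_i=g_n(m_j^2/m_i^2,L_{iX}),\qquad n=0,1,
\end{equation}
with $g_n$ as in Eq.~(\ref{g}).

\section{The $WW$ diagram and the top quark}
\label{appW}

To first order in $F$, the $\gamma_5$ part of the $W$ two-point function is built from the dual tensor $\tilde F_{\alpha\beta}$ and $k$. Between transverse propagators only the structure $\Pi(t)\tilde F_{\alpha\beta}$ survives.

Let $m'$ be the mass of the isospin partner of $f$, and put $D'=1/(t+m'^2)$. The open line contains
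\begin{equation}
\frac{\gamma^\alpha(\sla p+\sla k)\gamma^\beta P_L}{(p+k)^2-m'^2}.
\end{equation}
Contraction with an antisymmetric tensor leaves the totally antisymmetric product of three Dirac matrices. Take the $W$ propagator proportional to $D_W(g_{\alpha\beta}+\zeta k_\alpha k_\beta/k^2)$ and expand to first order in the external momentum $p$.

The term with $\sla p$ has angular average $1+\zeta/2$. The term with $\sla k$ is independent of $\zeta$ by antisymmetry and gives $-tD'/2$. The EDM is therefore proportional to
\begin{equation}
\int_0^\infty\! t\,dt\,\Pi(t)\,D_W^2D'\Big[1+\frac\zeta2-\frac{tD'}2\Big].
\label{WW}
\end{equation}
In Landau gauge $\zeta=-1$, and the bracket vanishes for $m'=0$. This is the result used in Section III.

For the $b$ quark with $m_A\to\infty$ we use unitary gauge, $\zeta=t/m_W^2$, in which the $WW$ diagram is the whole charged-current contribution. Multiplied by $2m_W^2$, the coefficient of $\Pi(t)$ in Eq.~(\ref{WW}) becomes
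\begin{equation}
tD_WD_t+m_W^2m_t^2\,tD_W^2D_t^2 .
\end{equation}
At $m_t=0$ this equals $D_W$, the kernel found in Section III, and gauge independence fixes its normalization. Its difference from $D_W$ is integrable and is dominated by $t\lesssim m_t^2$. There the vertex is local at leading power. The integral of the difference is $-\delta_t$, with $\delta_t$ given by Eq.~(\ref{deltat}). This shifts $L_{iW}$ as stated.

\section{Comparison with known results}

The anomalous dimensions of the SM effective theory provide an independent test of the $W$ term. At $m_1=m_2$ and zero momentum, the $\gamma_5$ trace in Eq.~(\ref{Gamma}) is proportional to
\begin{equation}
{\rm tr}\big({\cal F}_2^2CC^\dagger+{\cal F}_2C{\cal F}_1C^\dagger+C{\cal F}_1^2C^\dagger\big).
\end{equation}
For neutral fields this equals $|\phi^0|^2[\frac{15}8g^2(W^3)^2+\frac{21}8g'^2B^2-3gg'W^3B]$. In the notation of Ref.~\cite{PPR}, the operator coefficients are therefore in the ratio
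\begin{equation}
C_{W\tilde W}:C_{B\tilde B}:C_{W\tilde B}=\frac{15}8g^2:\frac{21}8g'^2:3gg' .
\end{equation}
No charged-current coupling has been used to obtain them.

By Eqs.~(2.7), (2.9) and (2.12) of Ref.~\cite{PPR}, the ratio of the full logarithmic term in $d_e$ to its photon part is
\begin{equation}
\frac{C_{W\tilde W}+3C_{B\tilde B}-3C_{W\tilde B}/(2s_Wc_W)}
{4(s_W^2C_{W\tilde W}+c_W^2C_{B\tilde B}-s_Wc_WC_{W\tilde B})}=-\frac{7-16s_W^2}{16s_W^2c_W^2}.
\end{equation}
In Eq.~(\ref{closed}), the photon, $Z$ and $W$ logarithms at $\rho=1$ have the coefficients
\begin{equation}
-1-\frac{(1-4s_W^2)^2}{16s_W^2c_W^2}+\frac1{2s_W^2}=\frac{7-16s_W^2}{16s_W^2c_W^2}.
\end{equation}
The photon coefficient is $-1$, so the two results agree.

The mass dependence can be tested on the wino--higgsino system. For a doublet with charges $(q,q-1)$, the counting of Section III gives
\begin{equation}
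N_i^\gamma=e\Big[\frac{q^2}2+(q-1)^2\Big],\qquad
N_1^W=\frac g{\sqrt2}\,\frac{q-1+x}2,\qquad N_2^W=\frac g{\sqrt2}(2q+1-2x).
\end{equation}
Setting $q=0$ and using ${\rm Li}_2(1-\rho)+{\rm Li}_2(1-1/\rho)=-\frac12\ln^2\rho$, we find
\begin{eqnarray}
g_0(\rho,L_{1h})+g_0(\rho^{-1},L_{2h})&=&-2F_{\gamma H},\nonumber\\
\tfrac12(g_1-g_0)(\rho,L_{1W})+(g_0-2g_1)(\rho^{-1},L_{2W})&=&-2F^{(2)}_{WW}.
\end{eqnarray}
The right sides are the functions in Eqs.~(21) and (22) of Ref.~\cite{GR}, with $R=m_1m_2/m_h^2$ and $R=m_1m_2/m_W^2$ respectively. The non-logarithmic terms agree as well.

There is one difference. At equal masses we obtain the leading-logarithm ratio $d_f^{W}/d_f^{\gamma h}=+T_{3f}/(8s_W^2Q_f)$ for the wino--higgsino loop. Eq.~(13) in the arXiv version of Ref.~\cite{GR} has a minus sign, and the same relative sign appears in Eq.~(5) of Ref.~\cite{KKN}. Our sign is the one required by the anomalous dimensions above. It also matches the constructive interference reported in Ref.~\cite{CCK}. With the opposite sign, the neutral and charged terms of Eq.~(\ref{master}) would add for the electron, and the limits on $|\chi_d\chi_t\sin\theta|$ in Section IV would be stronger.

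\end{document}
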